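\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title{A Product Code Shows That Unicast Index Coding Needs Nonlinear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear codes do not always achieve the broadcast rate of a unicast index coding (UIC) instance. Sharififar \textit{et al.}, 2021, showed this with an instance of 36 users, through a long analysis of its encoder matrix over fields of even and of odd characteristic. In this paper, we give a short proof that treats all fields at once. We describe an instance with 21 users whose broadcast rate is 12 and is attained by a scalar binary code, while every vector linear code has rate at least $12+\frac16$. The bound on linear codes is a dimension count: a certain product code is determined by eight and a half cells of a $7\times7$ array. The same array gives an example with 14 users if the broadcast rate need only be approached.
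\end{abstract}

\section{Introduction}
In the index coding problem of Birk and Kol \cite{BK}, a server broadcasts to users who each want one message and already hold some of the others. An instance is unicast if every message is wanted by exactly one user, and groupcast if messages may be wanted by several. Its broadcast rate is the infimum of the number of symbols sent per message symbol, when all messages have the same length.

Dougherty \textit{et al.} \cite{DFZ} showed that linear network codes are insufficient, by joining a Fano network, which favors characteristic two, to a non-Fano network, which favors odd characteristic. The result passes to groupcast index coding \cite{RSG,ERL}, where Blasiak \textit{et al.} \cite{BKL} obtained large gaps from rank inequalities. Maleki \textit{et al.} \cite{MCJ} carried it over to unicast instances with unequal message lengths, and left the case of equal lengths open.

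Sharififar \textit{et al.} \cite{SSA} answered this question with an instance of 36 users that has an optimal scalar binary nonlinear code. They later treated other characteristics \cite{SSA3,SSAp}. Their proof forces the encoder matrix into a normal form and reaches a contradiction, once for odd characteristic and once for characteristic two. It concerns linear codes that meet the broadcast rate exactly. Since the linear broadcast rate is an infimum over message lengths, one also wants a gap that is uniform in the length.

In this paper, we obtain such a gap with no normal form and no case distinction. The kernel of a linear encoder yields two subspaces, one for each half of the instance. They are over the same field, so we may form their product code. Erasure decoding along rows and columns shows that this product is small, so the two subspaces cannot both be large.

Tensor products have been used in this way before. Following Alon \cite{Alon}, Lubetzky and Stav \cite{LS} used them to beat scalar linear codes over every field, on the union of a Frankl--Wilson type graph and its complement. Their rank bound extends to vector codes \cite{Blasiak,BC}, which gives another route to insufficiency, but on far larger instances. The closest idea to ours is due to B\'erczi \textit{et al.} \cite{BGILPS}, who proved that the Fano and non-Fano matroids have no tensor product and derived rank inequalities from this. Our Proposition~\ref{prop:product} is a unicast counterpart of their theorem. In a matroid, each element can be recovered from every circuit through it, whereas a unicast instance gives each message one recovery rule. What we add is a choice of rules under which the obstruction survives and can be read from one table.

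The pairing of arithmetic modulo 2 and modulo 4 comes from \cite{DFZ}, and the device of giving each non-Fano position two users comes from \cite{SSA}. None of the cited results is used in our proofs.

\subsection{Summary of Contributions}
\begin{enumerate}
\item We give a UIC instance with 21 users whose linear broadcast rate exceeds its broadcast rate by at least $\frac16$ (Section~\ref{sec:main}). The proof consists of a scalar binary code (Section~\ref{sec:code}) and one inequality for a product code (Section~\ref{sec:product}).
\item We deduce from the same argument an example with 14 users (Section~\ref{sec:variants}).
\end{enumerate}

\section{System Model and Background}
\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $\F_q$ for the field of size $q$, and $\Z_n$ for the integers modulo $n$. For a tuple $v$ and a set of indices $A$, we put $v_A=(v_i)_{i\in A}$.

\subsection{System Model}
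A UIC instance $\I$ has $m$ messages $v_1,\dots,v_m\in\mathcal{X}^t$ over a finite alphabet with $|\mathcal{X}|\ge2$. User $i$ wants $v_i$ and has side information $v_{A_i}$, where $A_i\subseteq[m]\setminus\{i\}$.

\begin{defn}[$\beta_\I$: Broadcast Rate]
A $(t,r)$ index code is a map $\phi:\mathcal{X}^{mt}\to\mathcal{X}^r$ such that each $v_i$ is a function of $\phi(v)$ and $v_{A_i}$. It is scalar if $t=1$. The broadcast rate $\beta_\I$ is the infimum of $r/t$ over all index codes.
\end{defn}

\subsection{Linear Index Code}
\begin{defn}[$\lambda_\I$: Linear Broadcast Rate]
An index code is linear if $\mathcal{X}=\F_q$ and $\phi(v)=\bH v$ for a matrix $\bH$. The linear broadcast rate $\lambda_\I$ is the infimum of $r/t$ over all linear index codes, for all $q$ and $t$.
\end{defn}

\begin{defn}[Storage Code]
A subspace $K\subseteq(\F_q^t)^m$ is a storage code for $\I$ if, for all $v\in K$ and $i\in[m]$,
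\[
v_{A_i}=0\ \Longrightarrow\ v_i=0 .
\]
\end{defn}

The following observation is standard; see \cite{Maz}.

\begin{lem}\label{lem:kernel}
The kernel of a linear index code for $\I$ is a storage code for $\I$.
\end{lem}
\begin{proof}
If $\bH v=0$ and $v_{A_i}=0$, then user $i$ cannot tell $v$ from the zero vector. Hence $v_i=0$.
\end{proof}

\section{Insufficiency of Linear Coding for a UIC Instance of Size 21}\label{sec:main}
This section defines the instance and reduces the main theorem to two propositions. Consider the following subsets of $[7]$, where $35$ stands for $\{3,5\}$, and so on:
\[
\begin{array}{c|ccccccc}
i   & 1   & 2  & 3  & 4  & 5  & 6  & 7\\ \hline
P_i & 35  & 14 & 27 & 36 & 47 & 25 & 16\\
Q_i & 357 & 17 & 26 & 13 & 24 & 15 & 46
\end{array}
\]

\begin{defn}[The Instances $\I_1$, $\I_2$ and $\I$]
We name each user after the message it wants.
\begin{itemize}
\item $\I_1$ has seven messages $x_1,\dots,x_7$. User $x_i$ knows $x_{P_i}$.
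\item $\I_2$ has fourteen messages, grouped into pairs $w_i=(y_i,z_i)$, $i\in[7]$. Users $y_i$ and $z_i$ both know $w_{Q_i}$, with one exception: user $z_1$ knows $w_2,w_4,w_6$ instead.
\item $\I$ is the disjoint union of $\I_1$ and $\I_2$, with no further side information.
\end{itemize}
\end{defn}

We will use the two decoding orders
\begin{equation}\label{eq:order}
\begin{aligned}
x_2,x_4,x_7\ &\longrightarrow\ x_3,\ x_5,\ x_6,\ x_1,\\
w_2,w_4,w_6\ &\longrightarrow\ w_3,\ w_5,\ w_7,\ w_1 .
\end{aligned}
\end{equation}
Each user to the right of an arrow has all of its side information earlier in the same line.

\begin{thm}\label{thm:main}
Linear codes do not suffice to achieve the broadcast rate in unicast index coding. The instance $\I$, which has 21 users, satisfies
\[
\beta_\I=12\qquad\text{and}\qquad\lambda_\I\ge12+\tfrac16 ,
\]
and $\beta_\I$ is attained by a scalar binary nonlinear code.
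\end{thm}

\begin{proof}
Proposition~\ref{prop:code} shows that $\beta_\I=12$ and gives a scalar binary code of that length.

Let $\bH$ be a $(t,r)$ linear code for $\I$ over any field $\F_q$. Let $K_1$ and $K_2$ be the projections of $\ker\bH$ onto the messages of $\I_1$ and $\I_2$, and let $k_1$ and $k_2$ be their dimensions. Since $\ker\bH\subseteq K_1\times K_2$,
\[
r\ge21t-(k_1+k_2).
\]
Every user's side information lies within its own subinstance, so by Lemma~\ref{lem:kernel}, $K_1$ and $K_2$ are storage codes for $\I_1$ and $\I_2$. Proposition~\ref{prop:product} then gives $k_1,k_2\le6t$ and $k_1k_2\le17t^2$. Expanding $(6t-k_1)(6t-k_2)\ge0$, we get
\[
6t(k_1+k_2)\le36t^2+k_1k_2\le53t^2 .
\]
Thus $r/t\ge21-\frac{53}{6}=12+\frac16$. In particular, the optimal binary code is nonlinear.
\end{proof}

\section{The Optimal Code for $\I$}\label{sec:code}
In this section, we encode $\I_1$ modulo 2 and $\I_2$ modulo 4.

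\begin{prop}\label{prop:code}
$\I$ has a scalar binary code of length 12, and $\beta_\I=12$.
\end{prop}

\begin{proof}
Let each message be one bit, and identify the pair $w_i$ with $y_i+2z_i\in\Z_4$. Let $G_1\subseteq\Z_2^7$ and $G_2\subseteq\Z_4^7$ be the subgroups
\begin{align*}
G_1&=\{(a{+}b,\ a,\ a{+}c,\ b,\ b{+}c,\ a{+}b{+}c,\ c)\},\\
G_2&=\{(a{+}b{+}c,\ a,\ a{+}c,\ b,\ a{+}b,\ c,\ b{+}c)\},
\end{align*}
where $a,b,c$ range over $\Z_2$ and over $\Z_4$, respectively. The server sends the cosets $x+G_1$ and $w+G_2$. There are $2^4\cdot4^4=2^{12}$ possibilities, so this takes 12 bits.

Every $x\in G_1$ satisfies
\begin{equation}\label{eq:x}
x_i=\sum_{l\in P_i}x_l,\qquad i\in[7],
\end{equation}
and every $w\in G_2$ satisfies
\begin{equation}\label{eq:w}
\begin{aligned}
w_2&=w_1-w_7, & w_3&=w_2+w_6,\\
w_4&=w_1-w_3, & w_5&=w_2+w_4,\\
w_6&=w_1-w_5, & w_7&=w_4+w_6,\\
2w_1&=w_3+w_5+w_7, & w_1&=w_2+w_4+w_6 .
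\end{aligned}
\end{equation}
In each equation, the difference of the two sides is constant on cosets, so it is known from the broadcast. Each user therefore learns the left side of any equation whose right side lies in its side information. User $x_i$ obtains $x_i$, and users $y_i,z_i$ with $i\ge2$ obtain $w_i$. User $z_1$ obtains $w_1$, and user $y_1$ obtains $2w_1=2y_1\in\Z_4$, which determines $y_1$.

For the lower bound, we repeat the acyclic set argument of \cite{BBJK}. Take any $(t,r)$ code and fix the nine messages to the left of the arrows in \eqref{eq:order}. The broadcast then determines the other twelve messages, one after another. Hence $r\ge12t$.
\end{proof}

\section{The Product Code of $\I_1$ and $\I_2$}\label{sec:product}
In this section, we prove the inequality that limits linear codes.

\begin{prop}\label{prop:product}
Let $K_1$ and $K_2$ be storage codes for $\I_1$ and $\I_2$ over the same field, with message length $t$ and dimensions $k_1$ and $k_2$. Then
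\[
k_1\le3t,\qquad k_2\le6t,\qquad k_1k_2\le17t^2 .
\]
\end{prop}

\begin{proof}
By \eqref{eq:order}, a vector of $K_1$ is zero if $x_2,x_4,x_7$ are zero, and a vector of $K_2$ is zero if $w_2,w_4,w_6$ are zero. This gives the first two bounds.

Let $T$ be the space of $14t\times7t$ matrices whose rows all lie in $K_1$ and whose columns all lie in $K_2$. The outer products of a basis of $K_2$ with a basis of $K_1$ belong to $T$ and are linearly independent. Thus $\dim T\ge k_1k_2$.

Cut $\bM\in T$ into a $7\times7$ array of blocks of size $2t\times t$. Block $(i,j)$ has the rows of $w_i$ and the columns of $x_j$; its upper half belongs to $y_i$ and its lower half to $z_i$. Applying the definition of a storage code to each row and each column of $\bM$ gives two rules.
\begin{itemize}
\item \emph{Row rule.} If the blocks $(i,l)$, $l\in P_j$, are zero, then so is block $(i,j)$.
\item \emph{Column rule.} If the blocks $(l,j)$, $l\in Q_i$, are zero, then so is block $(i,j)$ when $i\ge2$, and so is its upper half when $i=1$.
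\end{itemize}

\begin{table}[t]
\caption{Order in which the blocks vanish. Starred blocks are given. Plain steps use the row rule and underlined steps use the column rule.}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.3}
$\begin{array}{cc|ccccccc}
 & j & 1&2&3&4&5&6&7\\
i & Q_i\,\backslash\,P_j & 35&14&27&36&47&25&16\\ \hline
1&357& 1      & \cdot  & \star  & \cdot  & \star   & \cdot   & \ul{14}\\
2&17 & \ul{2} & 3      & 18     & \star  & 19      & 20      & \ul{15}\\
3&26 & \cdot  & \ul{4} & 5      & \cdot  & \cdot   & \cdot   & \star\\
4&13 & 22     & 23     & \ul{6} & 7      & 21      & \star   & \ul{16}\\
5&24 & \cdot  & \cdot  & \cdot  & \ul{8} & 9       & \cdot   & \star\\
6&15 & 25     & \star  & 24     & 26     & \ul{10} & 11      & \ul{17}\\
7&46 & \star  & \cdot  & \cdot  & \cdot  & \cdot   & \ul{12} & 13
\end{array}$
\end{table}

Suppose that $\bM$ vanishes on the eight blocks starred in Table~\ref{tab} and on the lower half of block $(1,7)$. We claim that $\bM=0$. The table numbers the deductions in order.

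\textbf{\textit{Steps 1--13}}: The two rules, applied alternately, clear the staircase
\[
(1,1),\ (2,1),\ (2,2),\ (3,2),\ \dots,\ (7,6),\ (7,7).
\]
The first step uses two starred blocks. Each later step uses the preceding block and one starred block.

\textbf{\textit{Steps 14--17}}: Blocks $(3,7)$, $(5,7)$ and $(7,7)$ are now zero. The column rule clears the upper half of $(1,7)$, and the lower half is zero by assumption. The column rule then clears $(2,7)$, $(4,7)$ and $(6,7)$.

\textbf{\textit{Steps 18--26}}: The row rule completes three rows. It clears positions $3,5,6$ of row 2, positions $5,1,2$ of row 4, and positions $3,1,4$ of row 6, in these orders.

Every column of $\bM$ is now a vector of $K_2$ with $w_2=w_4=w_6=0$, so $\bM=0$, as claimed. Restriction to the eight and a half given blocks is therefore injective on $T$, and
\[
k_1k_2\le\dim T\le8\cdot2t^2+t^2=17t^2 .\qedhere
\]
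\end{proof}

\begin{rem}
The table has a geometric origin, which the proof does not need. The triples $\{i\}\cup P_i$ are the lines of the Fano plane, and the cells $(i,j)$ with $j\in\{i\}\cup P_i$ are the 21 edges of its incidence graph. The staircase is a Hamiltonian path in this graph, and the stars are the remaining $21-13=8$ edges. Using a path, rather than an arbitrary spanning tree, means that no position needs two different recovery rules.
\end{rem}

\section{Two Related Instances}\label{sec:variants}
Theorem~\ref{thm:main} does not depend on this section. The pairs in $\I_2$ serve only to provide an optimal scalar binary code, and dropping them gives a smaller example.

\begin{thm}
Let $\I'$ have the 14 messages $x_i,w_i$, $i\in[7]$, where user $x_i$ knows $x_{P_i}$ and user $w_i$ knows $w_{Q_i}$. Then $\beta_{\I'}=8$ and $\lambda_{\I'}\ge8+\frac13$.
\end{thm}

\begin{proof}
Let the messages have $t$ bits. Encode $x$ bit by bit using $G_1$. Regard each $w_i$ as an element of $\Z_N$ with $N=2^t+1$, and send $w+G_2$, with $G_2$ now taken over $\Z_N$. As $N$ is odd, $2w_1$ determines $w_1$, so all users decode by \eqref{eq:x} and \eqref{eq:w}. There are $2^{4t}N^4\le2^{8t+4}$ possible broadcasts, so $\beta_{\I'}\le8$. The orders \eqref{eq:order} give $\beta_{\I'}\ge8$.

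For a linear code, define $k_1$ and $k_2$ as before. By \eqref{eq:order}, both are at most $3t$. The blocks in Table~\ref{tab} now have size $t\times t$, and Step 14 clears all of $(1,7)$, so $k_1k_2\le8t^2$. Then $(3t-k_1)(3t-k_2)\ge0$ gives $k_1+k_2\le\frac{17}{3}t$, and $r/t\ge14-\frac{17}{3}=8+\frac13$.
\end{proof}

\begin{rem}
In \cite{SSA}, the two subinstances are also joined in a two-way fashion, where each user knows all messages of the other part. This works here too. Add to $\I_1$ four users with no side information, and join the result to $\I_2$ in this way. Each part has a scalar binary code of length 8, and the XOR of the two codewords serves all 25 users. This is optimal by the second line of \eqref{eq:order}.

Now take a linear code with $r<11t$. The kernel vectors supported on the first part vanish on the four new messages, and form a storage code for $\I_1$ of dimension at least $11t-r$. Those supported on the second part form a storage code for $\I_2$ of dimension at least $14t-r$. Proposition~\ref{prop:product} gives $(11t-r)(14t-r)\le17t^2$, so $r/t\ge(25-\sqrt{77})/2>8.1$.
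\end{rem}

\section{Concluding Remarks}
We gave a short proof that the broadcast rate of a UIC instance can require nonlinear coding. To match the optimal code on $\I$, a linear code would need storage codes of dimensions $3t$ and $6t$ over one field. Their product would have dimension $18t^2$, while Table~\ref{tab} allows only $17t^2$. The argument never refers to the characteristic, and the gap it gives is independent of the field and of the message length. We have not determined the exact linear rates of our instances, nor whether fewer than 14 users can suffice.

\end{document}
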